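# Optimal Hardy weights by projection onto a line: a short proof of the Devyver–Fraas–Pinchover theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devyver, Fraas and Pinchover proved that $\frac14|\nabla\log(G/u)|_A^2$ is an optimal Hardy weight for a general, possibly nonsymmetric, second-order elliptic operator. We give a short proof of the full theorem. A positive solution of an adjoint equation is pushed forward by $\log(G/u)$ to a measure on the line, and this measure satisfies an ordinary differential equation. Criticality and null-criticality follow because a nonnegative concave function on the line is constant. Optimality at infinity follows because a sine changes sign. The same measure gives the spectrum.

## 1. The theorem

Let $\Omega$ be a domain in $\mathbb R^n$ or a connected noncompact smooth $n$-manifold, with $n\ge2$. Fix $0\in\Omega$ and put $X=\Omega\setminus\{0\}$. Write $\infty$ for the ideal point of the one-point compactification of $\Omega$.

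Let $\nu$ be a measure with a positive, locally Hölder density. Let $A=(a^{ij})$ be symmetric, positive definite and locally Hölder, and put $|\xi|_A^2=\xi\cdot A\xi$. As in [DFP], the operator $P$ has real coefficients and one of two forms.

- **(N)** $Pw=-a^{ij}\partial_i\partial_jw+b\cdot\nabla w+cw$, with $b,c$ locally Hölder. Solutions are classical.
- **(D)** $Pw=-\operatorname{div}(A\nabla w+w\tilde b)+b\cdot\nabla w+cw$, with $b,\tilde b\in L^p_{\rm loc}$ and $c\in L^{p/2}_{\rm loc}$ for some $p>n$. We call $P$ *symmetric* if $b=\tilde b$.

In case (D), $Pw=g$ means that $w\in W^{1,2}_{\rm loc}$ and
$$
B(w,\phi):=\int\big[(A\nabla w+w\tilde b)\cdot\nabla\phi+(b\cdot\nabla w+cw)\phi\big]\,d\nu=\int g\phi\,d\nu
$$
for all $\phi\in C_c^\infty$. If $w$ is continuous and $g\in L^1_{\rm loc}$, mollification extends this to all $\phi\in W^{1,2}\cap C_c$.

Let $Q$ be an operator of either form, and let $Q^*$ be its formal adjoint in $L^2(\nu)$. The equation $Q^*h=0$ is understood weakly, so it gives
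$$
\int h\,Q\phi\,d\nu=0. \tag{1}
$$
Here $\phi\in C_c^2$ in case (N), and $\phi\in W^{1,2}\cap C_c$ with $Q\phi\in L^1$ in case (D).

We write $Q\ge0$ in an open set if $Qw=0$ has a positive solution there. Otherwise $Q$ is *supercritical* there. An operator $Q\ge0$ is *critical* in a domain if there is no continuous $V\ge0$, $V\not\equiv0$, with $Q-V\ge0$. In that case $Q$ and $Q^*$ each have a unique positive solution up to a factor, called the *ground state*.

**Theorem** ([DFP, Theorem 4.12]). *Let $P$ be subcritical in $\Omega$, that is, nonnegative and not critical. Let $G$ be its minimal positive Green function with pole $0$. Let $u>0$ solve $Pu=0$ in $\Omega$, with $G/u\to0$ at $\infty$. Put*
$$
v=\sqrt{Gu},\qquad W=\tfrac14\,|\nabla\log(G/u)|_A^2 .
$$
*Then $Pv=Wv$ in $X$, and $W$ is an optimal Hardy weight in the following sense.*

**(a)** *$P-W$ is critical in $X$, with ground state $v$.*

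**(b)** *$P-W$ is null-critical. If $v^*$ is the ground state of $P^*-W$, then $\int vv^*W\,d\nu$ diverges both near $0$ and near $\infty$.*

**(c)** *For $\lambda>1$, the operator $P-\lambda W$ is supercritical in every punctured neighbourhood of $0$ and in every neighbourhood of $\infty$. In particular, $\sup\{\lambda: P-\lambda W\ge0\text{ in }X\}=1$.*

*If moreover $P$ is symmetric and $W>0$, then:*

**(d)** *The Friedrichs extension $H$ of $W^{-1}P$ in $L^2(X,W\,d\nu)$ satisfies $\sigma(H)=\sigma_{\rm ess}(H)=[1,\infty)$.*

**(e)** *The Agmon metric $WA^{-1}$ is complete on $X$.*

## 2. Earlier proofs and what is new

The original proof [DFP, §§5–10] uses a separate argument for each assertion.

- Part (a) uses solutions of minimal growth, or alternatively a Khas'minskiĭ-type argument. Both rest on Dirichlet problems over an exhaustion.
- Part (b) is the most delicate, because $v^*$ is not explicit when $P$ is nonsymmetric. The function $v^*$ is approximated by solutions of adjoint Dirichlet problems between level sets of $G/u$. Green's formula is applied to two oscillating solutions with matching boundary terms, and a limit gives a contradiction. Irregular level sets need a further approximation.
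- Part (c) uses oscillating solutions and the maximum principle.
- Part (d) uses Sard's theorem, a flux identity, the coarea formula, smoothing of the coefficients and the Mellin transform.

Kovařík and Pinchover [KP] later showed that null-criticality implies optimality at infinity, which leaves (b) as the main task. For variational problems there are proofs by null sequences and the coarea formula [DP, DKP], and there are analogues on graphs [KPP, HKP]. These use an energy functional and do not cover nonsymmetric operators. The nonsymmetric extensions [PV1, PV2] build on the method of [DFP]. In [PV2], nonsymmetric null-criticality is proved under additional smoothness assumptions. I know of no earlier proof of the full theorem that avoids integration over level sets.

The new ingredient here is Lemma 2, whose proof is one substitution in (1). It yields (a), (b), (c) and the isometry needed for (d). The proof uses no minimal growth, boundary value problems, boundary integrals, coarea formula or smoothing of coefficients. Symmetric and nonsymmetric operators are treated together.

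The method also sharpens (b) to an exact formula. For some $\kappa>0$,
$$
\int_{\{t_1<G/u<t_2\}}vv^*W\,d\nu=\frac\kappa2\log\frac{t_2}{t_1}\qquad(0<t_1<t_2). \tag{2}
$$
In [DFP, Corollary 9.3] this is proved only for symmetric $P$. Section 5 uses the same method to settle a nonsymmetric case left open in [PV1].

The other ingredients are known, and we prove them for completeness. Lemma 1 is the chain rule behind the supersolution construction of [DFP]. Weyl sequences were used for Hardy weights by Devyver [D]. The argument for (e) is that of [DFP], which follows Li and Wang [LW].

### Background used

We quote two classical facts about general elliptic operators. Both are also background in [DFP].

**Local theory.** Solutions are continuous. They are locally $C^{2,\alpha}$ in case (N) and locally $W^{1,p}$ in case (D) [GT, M]. Thus $W$ has the regularity required of $c$. Also $G(x)\to+\infty$ as $x\to0$, since $n\ge2$ [GS, S].

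**Duality.** If $Q$ has a positive supersolution in a domain, then $Q^*h=0$ has a positive solution there. See [Pi, Chapter 4] and [P, §2], and [KP, §2.3] for the present coefficient classes.

Duality is only a convenience: Section 4 replaces it by the strong maximum principle in a few lines.

## 3. Proof of the theorem

Put
$$
s=\tfrac12\log(G/u),\qquad\text{so that}\qquad W=|\nabla s|_A^2 .
$$
The function $s$ is continuous on the connected set $X$. It tends to $+\infty$ at $0$ and to $-\infty$ at $\infty$. Hence $s:X\to\mathbb R$ is onto and *proper*, meaning that preimages of compact sets are compact.

For a nonempty open interval $I$, write $X_I=s^{-1}(I)$. Every neighbourhood of $0$ or of $\infty$ contains $X_I$ for some half-line $I$. Moreover, $W$ cannot vanish almost everywhere on any $X_I$. Otherwise $s$ would be locally constant there and take only countably many values, whereas $s(X_I)=I$.

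**Lemma 1.** *For $f\in C^\infty(\mathbb R)$,*
$$
(P-W)\big(vf(s)\big)=-Wv\,f''(s)\quad\text{in }X. \tag{3}
$$
*In particular, $Pv=Wv$.*

*Proof.* Let $t=G/u$ and $w=uF(t)$, with $F$ smooth. Put $\alpha=F(t)-tF'(t)$ and $\beta=F'(t)$. Then
$$
w=\alpha u+\beta G,\qquad \nabla w=\alpha\nabla u+\beta\nabla G,\qquad \nabla\alpha=-t\nabla\beta .
$$
Since $Pu=PG=0$, the product rule gives
$$
P\big(uF(t)\big)=-A(\nabla G-t\nabla u)\cdot\nabla\beta=-uF''(t)\,|\nabla t|_A^2. \tag{4}
$$
In case (D), this is obtained by adding $B(u,\alpha\phi)=0$ and $B(G,\beta\phi)=0$. The extra term $\tilde b\cdot(u\nabla\alpha+G\nabla\beta)$ vanishes.

Now take $F(t)=\sqrt t\,f(\frac12\log t)$. Then $F''(t)=\frac14t^{-3/2}(f''-f)(s)$ and $|\nabla t|_A^2=4t^2W$, so (4) becomes (3). ∎

**Lemma 2 (projection onto the line).** *Let $V\ge0$ have the regularity of $c$, and let $h>0$ solve $(P^*-W-V)h=0$ in $X_I$. Define measures on $I$ by*
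$$
\mu(E)=\int_{s^{-1}(E)}Wvh\,d\nu,\qquad \rho(E)=\int_{s^{-1}(E)}Vvh\,d\nu .
$$
*Then $\mu$ and $\rho$ are locally finite, $\mu\ne0$, and*
$$
-\mu''=\rho\quad\text{as distributions on }I .
$$

*Proof.* The measures are locally finite because $s$ is proper. We have $\mu\neq0$ because $W$ does not vanish almost everywhere on $X_I$. For $f\in C_c^\infty(I)$, the function $vf(s)$ has compact support in $X_I$. By (1) and (3),
$$
0=\int h\,(P-W-V)\big(vf(s)\big)\,d\nu=-\int f''\,d\mu-\int f\,d\rho .\qquad∎
$$

Suppose now that $I=\mathbb R$. Every mollification of $\mu$ is then a nonnegative concave function on $\mathbb R$, and hence a constant. Writing $dr$ for Lebesgue measure, we conclude that
$$
\mu=\kappa\,dr\ \text{ for some }\kappa>0,\qquad\text{and}\qquad\rho=0. \tag{5}
$$

**Proof of (a).** The function $v$ is a positive solution for $P-W$. Suppose $P-W$ is not critical. Then $P-W-V$ has a positive supersolution in $X$ for some continuous $V\ge0$ with $V\not\equiv0$. By decreasing $V$, we may assume $V\in C_c^\infty(X)$. Duality gives $h$ as in Lemma 2, with $I=\mathbb R$. By (5), $\rho=0$. This forces $V\equiv0$, a contradiction.

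**Proof of (b).** Take $V=0$ and $h=v^*$. Then $\mu=\kappa\,dr$ by (5), which is formula (2). In particular, every half-line has infinite $\mu$-measure.

**Proof of (c).** Suppose $\lambda>1$ and $P-\lambda W\ge0$ in $X_I$ for a half-line $I$. Duality, applied on each component of $X_I$, gives $h$ as in Lemma 2 with $V=(\lambda-1)W$. Thus
$$
-\mu''=(\lambda-1)\mu .
$$
So $\mu=C\sin(\sqrt{\lambda-1}\,r+\theta)\,dr$ with $C\ne0$. This density changes sign on $I$, which contradicts $\mu\ge0$.

**Proof of (d).** The operator $H$ is associated with the closure of the form $B$ on $C_c^\infty(X)$. By mollification, its form domain contains $W^{1,2}\cap C_c(X)$.

Since $b=\tilde b$, the lower-order terms of $B(w,\phi)$ depend only on the product $w\phi$. For real $\phi\in C_c^\infty(X)$, the equation $Pv=Wv$ therefore gives
$$
B(\phi,\phi)-\int W\phi^2\,d\nu=B(\phi,\phi)-B(v,\phi^2/v)=\int v^2|\nabla(\phi/v)|_A^2\,d\nu\ge0 .
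$$
Hence $\sigma(H)\subset[1,\infty)$.

By symmetry we may take $V=0$ and $h=v$ in (5). This says that
$$
Jf=\kappa^{-1/2}\,v\,f(s)
$$
is an isometry from $L^2(\mathbb R)$ into $L^2(X,W\,d\nu)$.

Let $f\in C_c^\infty(\mathbb R)$. Then $Jf$ lies in the form domain, and (3) gives $B(Jf,\phi)=\int J(f-f'')\,\phi\,W\,d\nu$ for all $\phi$ in the form core $C_c^\infty(X)$. Hence $Jf$ lies in the domain of $H$, and
$$
HJf=J(f-f'').
$$

Fix $\xi\in\mathbb R$ and $\chi\in C_c^\infty(1,2)$ with $\|\chi\|_2=1$. The functions
$$
f_k(r)=k^{-1/2}e^{i\xi r}\chi(r/k),\qquad k=2,4,8,\dots,
$$
have norm one and disjoint supports. So the $Jf_k$ are orthonormal, and
$$
\|(H-1-\xi^2)Jf_k\|=\|f_k''+\xi^2f_k\|_2=O(1/k).
$$
By Weyl's criterion, $1+\xi^2\in\sigma_{\rm ess}(H)$. Since $\xi$ is arbitrary, (d) follows.

**Proof of (e).** In the metric $WA^{-1}$, the gradient of $s$ has squared length $|\nabla s|_A^2/W=1$. So the Agmon distance satisfies $|s(x)-s(y)|\le d(x,y)$. Since $s$ is proper, every Cauchy sequence stays in a compact subset of $X$, and therefore converges. ∎

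*Remark.* In case (D), $W$ may be discontinuous. Then $d(x,y)$ is understood, as usual, as the supremum of $\psi(x)-\psi(y)$ over continuous $\psi\in W^{1,2}_{\rm loc}$ with $|\nabla\psi|_A^2\le W$. The proof of (e) still applies. The function $s$ is admissible, so a Cauchy sequence $(x_k)$ has a subsequence $x_{k_j}\to x$ in $X$. Since $d$ is lower semicontinuous, $d(x_k,x)\le\liminf_j d(x_k,x_{k_j})$, which tends to $0$.

The proof of the theorem is now complete. The remaining two sections are supplements.

## 4. Doing without duality

Duality was invoked only in (a) and (c). Here we derive both from (3) by a condensed form of the barrier arguments in [DFP, §§6–7]. We use the strong maximum principle: a continuous nonnegative supersolution on a connected open set is either positive or identically zero [GT, T].

Let $D$ be open and relatively compact in $X$. Let $\psi$ and $w>0$ be continuous on $\overline D$, with $Q\psi=0$ and $Qw\ge0$ in $D$. We claim that *if $m=\max_{\overline D}\psi/w$ is positive, then it is attained on $\partial D$.* Indeed, if the supersolution $mw-\psi\ge0$ vanishes at a point of $D$, then it vanishes on the component of that point, and so on the boundary of that component.

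For (c), let $w$ be a positive solution for $P-\lambda W$ in $X_I$, with $I$ a half-line. Put $\xi=\sqrt{\lambda-1}$ and choose $[a,a+\pi/\xi]\subset I$. By (3), $\psi=v\sin(\xi(s-a))$ solves the same equation. It is positive in $D=\{a<s<a+\pi/\xi\}$ and zero on $\partial D$. This contradicts the claim.

For (a), let $w$ be a continuous positive supersolution for $P-W$ in $X$, and put $M=\max_{\{s=0\}}v/w$. Apply the claim to $\psi=v(1-|s|/R)$ on $D=\{0<|s|<R\}$. It gives $\psi\le Mw$ there. Letting $R\to\infty$ gives $v\le Mw$ in $X$, with equality at some point. So $v=Mw$ by the strong maximum principle. Consequently, $(P-W-V)w=0$ with $V\ge0$ and $w>0$ forces $V\equiv0$.

## 5. A by-product: the Pinchover–Versano weights

Keep $P$ and $u$ as in the theorem. Let $G_\varphi$ be the Green potential of a nonzero function $0\le\varphi\in C_c^\infty(\Omega)$. The ratio $t=G_\varphi/u$ is positive and continuous, and it tends to $0$ at $\infty$.

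Let $0\le q\in L^\infty_{\rm loc}(0,\infty)$ be an optimal Hardy weight for $-d^2/dr^2$. This means that $-y''=qy$ has a solution $y>0$ for which $\int y^{-2}$ and $\int qy^2$ diverge at both endpoints.

Put $\tilde v=u\,y(t)$ and $\tilde W=P\tilde v/\tilde v$. By [PV1, Theorem 5.3], $\tilde W$ is nonnegative and equals $q(t)|\nabla t|_A^2$ off $\operatorname{supp}\varphi$, and $P-\tilde W$ is critical in $\Omega$ with ground state $\tilde v$. For general $q$, null-criticality is proved there only when $P$ is symmetric.

**Proposition.** *The operator $P-\tilde W$ is null-critical, whether or not $P$ is symmetric.*

*Proof.* Let $h$ be the ground state of $P^*-\tilde W$, and put $\tau=\min_{\operatorname{supp}\varphi}t$. The map $t:\{t<\tau\}\to(0,\tau)$ is proper and onto. Let $\mu$ be the image of $uh|\nabla t|_A^2\,d\nu$ under this map. As in Lemma 2, $\mu$ is locally finite and nonzero.

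Take $\phi=uF(t)$ in (1), with $F\in C_c^\infty(0,\tau)$. Formula (4) holds on $\{t<\tau\}$, where $PG_\varphi=0$, and it gives $-\mu''=q\mu$. So $\mu$ has a concave density, which solves the same differential equation as $y$. By reduction of order, this density is
$$
y(r)\Big(C_1+C_2\int_r^\tau y^{-2}\Big).
$$
It is nonnegative and not identically zero, and the integral tends to $\infty$ as $r\to0$. Hence either $C_2>0$, or $C_2=0<C_1$. In both cases the density is at least $\varepsilon y$ on some interval $(0,\delta)$, with $\varepsilon>0$. Therefore
$$
\int_\Omega\tilde v\,h\,\tilde W\,d\nu\ \ge\ \int_0^\tau qy\,d\mu\ \ge\ \varepsilon\int_0^\delta qy^2\,dr=\infty.\qquad∎
$$
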